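\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\section{\@startsection{section}{1}{\z@}%
 {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}%
 {\normalfont\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
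\newcommand{\cp}{{\mathcal P}}
\newcommand{\uni}{{\mathbf i}}
\newcommand{\ainf}{$A_\infty$\nobreakdash-\hspace{0pt}}
\let\tens\otimes
\let\kk\Bbbk
\let\ge\geqslant
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Equivalences of $A_\infty$-categories\\ without obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lyubashenko's characterization of equivalences
of \ainf categories over a commutative ring. A quasi-inverse functor is
obtained from a section of a comma \ainf category. The same construction,
applied to the identity functor, yields the unit transformation.
\end{abstract}

An \ainf functor has infinitely many components, but the first of them
decides whether the functor is an equivalence. For \ainf algebras over a
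field this is classical, see Keller's survey \cite{Kel}. For
\ainf categories it was proved by Fukaya \cite[Theorem~8.6]{Fuk} when the
modules of morphisms are free, and by Lef\`evre-Hasegawa
\cite[Chapter~9]{LH} and Seidel \cite[Theorem~2.9]{Sei} over a field.
Lyubashenko \cite[Theorem~8.8]{Lyu} allows any commutative ground ring,
any modules of morphisms and non-strict units, and he deduces the
unitality of the source instead of assuming it. His theorem remains the
reference over a ring, see Ornaghi \cite[Theorem~2.3]{Orn24} and Joyce
\cite[Theorem~4.45]{Joy}.

Seidel's proof uses minimal models, which need not exist over a ring.
The proof in \cite{Lyu} rests on five inductions, each of which constructs
two sequences of maps at once and verifies a cocycle condition at every
step. They produce the unit transformation (Proposition~7.5 there), the
inverse of a transformation (Proposition~7.15), the existence and the
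uniqueness in the cancellation lemma (Lemma~8.7), and the quasi-inverse
functor (Theorem~8.8).

In this article we prove the same theorem (Theorem~\ref{thm-main}) with
none of these inductions. We use neither minimal models, nor a
strictification of units, nor a Yoneda embedding. Instead, we twice invert
a triangular map with invertible diagonal: once a linear map, and once a
homomorphism of tensor cocategories. Everything is derived from the
definitions.

\subsection*{Plan of the article and sources of the ideas.}
The first two sections contain the background needed to state the theorem.
The first one fixes the notation, which is that of \cite{Lyu}. The second
one recalls the \ainf category of \ainf functors
\cite{Fuk,LH,Lyu}, with short proofs.

In the third section we call a cycle neutral if composition with it is
homotopy invertible. This makes sense before any units are known to exist.
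A natural transformation is neutral as soon as its 0-th component is
(Proposition~\ref{pro-comparison}). Over a field this is the filtration
argument of \cite[Chapter~1]{Sei}; the geometric series which makes it
work over a ring appears in \cite[proof of Proposition~7.7]{Lyu}.

The fourth section contains the only non-linear step. A functor
$\psi:\cb\to\cc$ together with a transformation $\id_\cb\to\psi\phi$ is
obtained from a section of the projection of a comma \ainf category onto
$\cb$. This follows the pattern of Brown's factorization lemma
\cite{Bro}, which Rogers \cite{Rog} used to invert weak equivalences of
$L_\infty$-algebras. For path objects of strictly unital \ainf categories
see \cite[Section~3.1]{Orn26}. Our comma category needs no units: its
differential is defined by three commutation rules, and these give $b^2=0$
at once (Proposition~\ref{pro-existence}). The section is found by
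splitting off a contractible factor (Lemma~\ref{lem-section}). For
algebras over a field this splitting is known, see \cite[Section~1.3]{LH}
and Milham and Rogers \cite[Proposition~5.2]{MR}, whose use of a
contracting homotopy we follow.

The fifth section is formal. It obtains an identity morphism by dividing
a neutral morphism by itself, an idea from the theory of semicategories
(Harpaz \cite{Har}, Capriotti and Kraus \cite{CK}, Kraus \cite{Kra}), where
the word ``neutral'' also comes from. Thus the unit transformation, the
inverse transformations and the quasi-inverse functor all follow from
Propositions \ref{pro-comparison} and~\ref{pro-existence}. This reduction
is the point of the article. It also gives the 2-category $A_\infty^u$ of
\cite{Lyu} (Corollary~\ref{cor-2-category}).

Appendix~\ref{app} proves the two facts about complexes that we use.

\section{Conventions}
Modules are $\mathbb Z$-graded modules over a commutative ring $\kk$, and
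their products are formed degreewise. Maps act on the right, so $fg$
means $f$ followed by $g$. In an exponent of $(-)$ a letter stands for its
degree. The sign rule is $(x\tens y)(f\tens g)=(-)^{yf}xf\tens yg$.
Homotopy of chain maps is denoted by $\sim$. For a chain map $u:A\to C$ we
set
\[ \Cone(u)=A\oplus C[-1],\qquad (a,c)d=(ad,\;au-cd). \]
This is the usual cone up to a shift and a sign.

A quiver $\ca$ consists of a set $\Ob\ca$ and modules $\ca(X,Y)$. Let
$s\ca=\ca[1]$, and let $s:\ca\to s\ca$ be the identity map, of degree
$-1$. The quiver $Ts\ca=\bigoplus_{n\ge0}T^ns\ca$ of composable words has
the cut comultiplication $\Delta$ and the concatenation $\mu$. For maps
$x,y:Ts\ca\to Ts\cb$ we write
\[ x*y=\Delta(x\tens y)\mu,\qquad
   \check x=x\pr_1:Ts\ca\to s\cb,\qquad
   x_n=\check x|_{T^ns\ca}, \]
and call $x_n$ the components of $x$.

A \emph{homomorphism} $f:Ts\ca\to Ts\cb$ has degree $0$ and preserves
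$\Delta$, the counit and $T^0$. It is given by a map of objects and by
arbitrary components $f_n$, $n\ge1$, namely $f=\sum_{k\ge0}\check f^{*k}$.
It is \emph{strict} if $f_n=0$ for $n>1$. An $(f,g)$-\emph{coderivation}
is a family $r:Ts\ca(X,Y)\to Ts\cb(Xf,Yg)$ with
$r\Delta=\Delta(f\tens r+r\tens g)$. It is given by arbitrary components
$r_n$, $n\ge0$, namely $r=f*\check r*g$. In particular, it takes values in
words of positive length. We regard $r_0$ as a family of elements of the
modules $s\cb(Xf,Xg)$, and usually omit $X$.

An \emph{\ainf category} is a quiver $\ca$ with a $(1,1)$-coderivation $b$
of $Ts\ca$ of degree $1$ such that $b_0=0$ and $b^2=0$. An
\emph{\ainf functor} is a homomorphism commuting with $b$. We write
$[x,b]=xb-(-)^xbx$.

By a \emph{cycle} $a:X\to Y$ of $\ca$ we always mean an element of
$s\ca(X,Y)$ of degree $-1$ with $ab_1=0$. We write $a\equiv a'$ if $a-a'$
is a boundary, and $a\cdot c=(a\tens c)b_2$ for composable cycles. The
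formulas
\[ xR_a=(x\tens a)b_2,\qquad xL_a=(-)^{x+1}(a\tens x)b_2 \]
define chain maps $R_a:s\ca(Z,X)\to s\ca(Z,Y)$ and
$L_a:s\ca(Y,Z)\to s\ca(X,Z)$. On cycles they are $x\mapsto x\cdot a$ and
$x\mapsto a\cdot x$. Their homotopy classes depend only on the class of
$a$. The equation $b^2=0$ on $T^3$ and the equation $fb=bf$ on $T^2$ give
\begin{equation}\label{eq-LR}
R_aR_c\sim R_{a\cdot c},\qquad L_cL_a\sim L_{a\cdot c},\qquad
R_af_1\sim f_1R_{af_1},\qquad L_af_1\sim f_1L_{af_1}.
\end{equation}
Thus the classes of cycles form a category $H^0(\ca)$, possibly without
identities.

\section{The $A_\infty$-category of $A_\infty$-functors}
Let $\ca$, $\cb$ be \ainf categories. The objects of $A_\infty(\ca,\cb)$
are the \ainf functors $\ca\to\cb$, and $sA_\infty(\ca,\cb)(f,g)$ is the
module of $(f,g)$-coderivations. For a word $w=r^1\tens\dots\tens r^n$ of
$(f^{i-1},f^i)$-coderivations $r^i$ put
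\[ w\theta=f^0*\check r^1*f^1*\dots*\check r^n*f^n:Ts\ca\to Ts\cb. \]
Let $B$ be the $(1,1)$-coderivation of $TsA_\infty(\ca,\cb)$ with the
following components: $B_0=0$, $rB_1=[r,b]$, and for $n>1$ the element
$wB_n$ is the $(f^0,f^n)$-coderivation whose projection to $s\cb$ is
$(w\theta)\check b$.

\begin{proposition}[cf.\ {\cite[Proposition~5.1]{Lyu}}]\label{pro-B}
We have $[w\theta,b]=wB\theta$ for $n\ge1$, and $B^2=0$.
\end{proposition}

\begin{proof}
Expand $w\theta$ into a sum of $*$-products of letters $\check f^i$ and
$\check r^i$. In $(w\theta)b$ the map $\check b$ is applied to a block of
consecutive letters. In $-(-)^wb(w\theta)$ a single letter $x$ is replaced
with $-(-)^xbx$, because $b$ is a coderivation. In both cases the sign is
given by the total degree of the letters to the right of the affected
place.

The blocks containing no $\check r$ add up to letters $f^i\check b$, and
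these cancel against the letters $-b\check f^i$. The blocks containing
only $\check r^i$ add up to $r^i\check b$, which together with
$-(-)^{r^i}b\check r^i$ gives the projection of $r^iB_1$. The blocks
containing exactly $\check r^i,\dots,\check r^j$, where $i<j$, add up to
the projection of $(r^i\tens\dots\tens r^j)B_{j-i+1}$. The total is
$wB\theta$.

Therefore $wB^2\theta=[[w\theta,b],b]=0$. The map $v\mapsto(v\theta)\pr_1$
vanishes on words $v$ of length greater than $1$ and is injective on words
of length $1$. Hence all components of the coderivation $B^2$ vanish.
\end{proof}

The cycles of $A_\infty(\ca,\cb)$ are called \emph{natural
transformations}. For them $\equiv$ is called \emph{equivalence}, and
$r\cdot p=(r\tens p)B_2$. Composition with \ainf functors, $r\mapsto erl$,
commutes with $B_1$ and so respects equivalence. We have
\[ (rB_1)_0=r_0b_1,\qquad (r\cdot p)_0=r_0\cdot p_0,\qquad
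   (rl)_0=r_0l_1. \]
By the first formula, \emph{within the equivalence class of $r$ one can
replace $r_0$ with any cohomologous family}: add $vB_1$, where the only
non-zero component of $v$ is $v_0$.

\begin{proposition}[cf.\ {\cite[Proposition~7.1]{Lyu}}]\label{pro-whisker}
Let $r:f\to g:\ca\to\cb$ be a natural transformation.

\textup{(a)} For a natural transformation $p:g\to k$ and \ainf functors
$e:\ca'\to\ca$, $l:\cb\to\cb'$ we have $e(r\cdot p)l\equiv erl\cdot epl$.

\textup{(b)} For a natural transformation $t:k\to l:\cb\to\cc$ we have
$rk\cdot gt\equiv ft\cdot rl$.
\end{proposition}

\begin{proof}
Let $r:f\to g$ and $p:g\to k$ be natural. Cutting a word before $\check r$,
between $\check r$ and $\check p$, or after $\check p$, we see that
$\Theta=(r\tens p)\theta$ solves the equation
\begin{equation}\label{eq-Theta}
\Theta\Delta=\Delta(f\tens\Theta+r\tens p+\Theta\tens k).
\end{equation}
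For this solution $[\Theta,b]=r\cdot p$ by Proposition~\ref{pro-B}. Two
solutions differ by an $(f,k)$-coderivation. So
$[\Theta,b]\equiv r\cdot p$ for every solution $\Theta$ of degree $-2$.

(a) The map $e[(r\tens p)\theta]l$ solves \eqref{eq-Theta} for the pair
$erl$, $epl$. Its commutator with $b$ is $e(r\cdot p)l$.

(b) The composite map $rt$ commutes with $b$ and satisfies
\[ rt\Delta=\Delta(fk\tens rt+rk\tens gt-ft\tens rl+rt\tens gl). \]
Hence $rt+(ft\tens rl)\theta$ solves \eqref{eq-Theta} for the pair $rk$,
$gt$. Its commutator with $b$ is $ft\cdot rl$.
\end{proof}

\section{Neutral cycles}
\begin{definition}
A cycle $a:X\to Y$ is \emph{neutral} if $L_a$ and $R_a$ are homotopy
invertible for every object $Z$. A \emph{unit element} of $X$ is a neutral
cycle $\uni_0:X\to X$ with $\uni_0\cdot\uni_0\equiv\uni_0$. An
\ainf category is \emph{unital} if every object has a unit element. An
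\ainf functor $f:\ca\to\cb$ between unital \ainf categories is
\emph{unital} if $\uni_0^\ca f_1\equiv\uni_0^\cb$ for all objects of $\ca$.
A \emph{unit transformation} of $\ca$ is a natural transformation
$\uni:\id_\ca\to\id_\ca$ such that $\uni\cdot\uni\equiv\uni$ and the
cycles $\uni_0$ are neutral.
\end{definition}

These notions of unitality are those of
\cite[Definitions 7.3, 7.6, 8.1]{Lyu}.

\begin{lemma}\label{lem-neutral}
A unit element satisfies $L_{\uni_0}\sim1$ and $R_{\uni_0}\sim1$, so its
class is an identity in $H^0$. In a unital \ainf category a cycle is
neutral if and only if its class is invertible in $H^0$.
\end{lemma}

\begin{proof}
By \eqref{eq-LR} the homotopy classes of $L_{\uni_0}$ and $R_{\uni_0}$ are
invertible idempotents, hence identities. If $c$ is inverse to $a$ in
$H^0$, then $L_c$, $R_c$ are homotopy inverse to $L_a$, $R_a$. Conversely,
for neutral $a$ the equations $a\cdot c\equiv\uni_0$ and
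$c'\cdot a\equiv\uni_0$ have solutions.
\end{proof}

We say that an \ainf functor $\phi:\cc\to\cb$ is \emph{homotopy fully
faithful} if all the chain maps $\phi_1:s\cc(X,Y)\to s\cb(X\phi,Y\phi)$
are homotopy invertible. No units are assumed in the next proposition.

\begin{proposition}\label{pro-comparison}
\textup{(a)} Let $\phi:\cc\to\cb$ be homotopy fully faithful, and let
$f,g:\ca\to\cc$ be \ainf functors. Then $x\mapsto x\phi$ induces a
bijection from the classes of natural transformations $f\to g$ to the
classes of natural transformations $f\phi\to g\phi$.

\textup{(b)} If all the cycles $r_0$ of a natural transformation
$r:f\to g:\ca\to\cb$ are neutral in $\cb$, then $r$ is neutral in
$A_\infty(\ca,\cb)$.
\end{proposition}

\begin{proof}
For any \ainf functors $k,l:\ca\to\cd$, taking components gives
\[ sA_\infty(\ca,\cd)(k,l)=\prod_{n\ge0}V_n,\qquad
   V_n=\prod_{X,Y\in\Ob\ca}\Hom_\kk\bigl(T^ns\ca(X,Y),s\cd(Xk,Yl)\bigr).
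\]
Suppose that $x_m=0$ for $m<n$. Then the components below the $n$-th of
$xB_1$, $x\phi$, $xR_r$ and $xL_r$ vanish as well. The $n$-th component of
$xB_1$ is the differential of $x_n$ in the complex $V_n$, where $T^ns\ca$
and $s\cd$ carry the differentials induced by $b_1$. The other three
$n$-th components are
\[ x_n\phi_1,\qquad x_nR_{r_0},\qquad x_nL_{r_0}. \]
Composition with a homotopy invertible map is homotopy invertible on
complexes of homomorphisms, and so on their products. By
Lemma~\ref{lem-triangular} the chain map $x\mapsto x\phi$ in case (a), and
the chain maps $R_r$, $L_r$ in case (b), are homotopy invertible.
\end{proof}

\section{The comma $A_\infty$-category}
\begin{lemma}\label{lem-section}
Let $\pi:\cp\to\cb$ be a strict \ainf functor which is the identity on
objects. Assume that $s\cp=s\cb\oplus K$ as quivers, that $\pi_1$ is the
projection, and that all the subcomplexes $K(U,V)$ are contractible. Then
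there is an \ainf functor $\sigma:\cb\to\cp$ with $\sigma\pi=\id_\cb$.
\end{lemma}

\begin{proof}
Let $\cd$ be the product of $\cb$ with the complex $K$. That is,
$s\cd=s\cb\oplus K$, and $b^\cd$ is determined by two requirements: the
projection $\varpi:\cd\to\cb$ is a strict \ainf functor, and the $K$-part
of $\check b^\cd$ is $\pr_1\pr_Kb_1$. The inclusion $\iota:\cb\to\cd$ is a
strict \ainf functor, and $\iota\varpi=\id_\cb$.

Let $\eta:s\cp\to K$ be the projection followed by a contraction, so that
$b_1\eta+\eta b_1=1$ on $K$. Put
\[ \kappa=\check b\eta+\pr_1\eta b_1:Ts\cp\to K. \]
Since $b\check b=0$ and $b_1^2=0$, we have
$b\kappa=\check b\eta b_1=\kappa b_1$. Let $\Phi:Ts\cp\to Ts\cd$ be the
homomorphism which is the identity on objects and has
$\check\Phi=(\check\pi,\kappa)$. Then $\Phi\varpi=\pi$ and
\[ \Phi\check b^\cd=(\pi\check b,\kappa b_1)=(b\check\pi,b\kappa)
   =b\check\Phi, \]
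so $\Phi$ is an \ainf functor. Its first component
$\Phi_1:(x,y)\mapsto(x,x\kappa+y)$ is bijective. On words of length $n$
the map $\Phi$ equals $\Phi_1^{\tens n}$ modulo shorter words. Hence
$\Phi$ is bijective, and $\Phi^{-1}$ is an \ainf functor. Take
$\sigma=\iota\Phi^{-1}$. Then $\sigma\pi=\iota\varpi=\id_\cb$.
\end{proof}

\begin{proposition}\label{pro-existence}
Let $\phi:\cc\to\cb$ be homotopy fully faithful. Let
$h:\Ob\cb\to\Ob\cc$ be a map, and let a neutral cycle $r_0:U\to Uh\phi$ be
given for each object $U$ of $\cb$. Then there are an \ainf functor
$\psi:\cb\to\cc$ with $\Ob\psi=h$ and a natural transformation
$r:\id_\cb\to\psi\phi$ with the given $0$-th component.
\end{proposition}

\begin{proof}
Define a quiver $\cp$ by $\Ob\cp=\Ob\cb$ and
\[ s\cp(U,V)=s\cb(U,V)\oplus s\cc(Uh,Vh)\oplus\cb(U,Vh\phi). \]
The first two projections define strict homomorphisms
$\pi:Ts\cp\to Ts\cb$ and $\tau:Ts\cp\to Ts\cc$, which act on objects by
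$\id$ and $h$. Let $\rho$ be the $(\pi,\tau\phi)$-coderivation of degree
$-1$ with components
\[ \rho_0=r_0,\qquad \rho_1:(x,y,z)\mapsto zs,\qquad
   \rho_n=0\quad(n>1). \]
The maps $\pi_1$, $\tau_1$, $\rho_1$ are the three coordinates on $s\cp$.
So there is a unique $(1,1)$-coderivation $b$ of $Ts\cp$ of degree $1$
with
\begin{equation}\label{eq-def-b}
\check b\pi_1=\pi\check b,\qquad \check b\tau_1=\tau\check b,\qquad
\check b\rho_1=-\rho\check b.
\end{equation}
It has $b_0=0$, because $r_0b_1=0$. We claim that
\begin{equation}\label{eq-rules}
b\pi=\pi b,\qquad b\tau=\tau b,\qquad b\rho=-\rho b.
\end{equation}
Indeed, $[\pi,b]$ and $[\tau,b]$ are coderivations whose components vanish
by \eqref{eq-def-b}. Hence $\pi$ and $\tau\phi$ commute with $b$, and so
$[\rho,b]$ is a $(\pi,\tau\phi)$-coderivation. Its components vanish by
\eqref{eq-def-b} as well; here $b\check\rho=\check b\rho_1$, since $b$
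takes values in words of positive length.

By \eqref{eq-rules} we have $b^2\pi=\pi b^2=0$, $b^2\tau=\tau b^2=0$ and
$b^2\rho=\rho b^2=0$. Composing with $\pr_1$, we find that all three
coordinates of $b^2\pr_1$ vanish. Since $b^2$ is a coderivation, $b^2=0$.
Thus $\cp$ is an \ainf category, $\pi$ and $\tau$ are \ainf functors, and
$\rho:\pi\to\tau\phi$ is a natural transformation.

Let $K$ be the kernel of $\pi_1$. On $T^1s\cp$ we have
$\rho=\rho_1+\pi_1\tens r_0+r_0\tens\tau_1\phi_1$. So, in the coordinates
$y$ and $m=zs$, formulas \eqref{eq-def-b} give the following differential
on $K(U,V)$:
\[ (y,m)\longmapsto(yb_1,\;y\phi_1L_{r_0}-mb_1). \]
This is the cone of the homotopy invertible map
$\phi_1L_{r_0}:s\cc(Uh,Vh)\to s\cb(U,Vh\phi)$, and it is contractible by
Lemma~\ref{lem-cone}. Lemma~\ref{lem-section} provides a section $\sigma$
of $\pi$. Take $\psi=\sigma\tau$ and $r=\sigma\rho$.
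\end{proof}

\section{Unit transformations and equivalences}
\begin{proposition}\label{pro-unit}
Let $\cb$ be a unital \ainf category.

\textup{(a)} Any family $\uni_0$ of unit elements of $\cb$ extends to a
unit transformation $\uni^\cb$.

\textup{(b)} For any unit transformation $\uni^\cb$ and any \ainf functor
$f:\ca\to\cb$, the transformation $f\uni^\cb$ is a unit element of $f$. In
particular, $A_\infty(\ca,\cb)$ is unital, and $\uni^\cb$ is unique up to
equivalence.

\textup{(c)} If $\ca$ is unital too, then $f$ is unital if and only if
$\uni^\ca f\equiv f\uni^\cb$.
\end{proposition}

\begin{proof}
(a) Apply Proposition~\ref{pro-existence} to $\phi=\id_\cb$, $h=\id$ and
$r_0=\uni_0$. We get an \ainf functor $g:\cb\to\cb$ and a natural
transformation $r:\id_\cb\to g$, which is neutral by
Proposition~\ref{pro-comparison}(b). So there is exactly one class
$e:\id_\cb\to\id_\cb$ with $e\cdot r\equiv r$. The class $e\cdot e$ solves
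the same equation, hence $e\cdot e\equiv e$. Taking $0$-th components we
get $e_0\equiv e_0\cdot\uni_0\equiv\uni_0$. Choose for $\uni^\cb$ a
representative of $e$ whose $0$-th component is $\uni_0$.

(b) The transformation $f\uni^\cb$ is idempotent by
Proposition~\ref{pro-whisker}(a) and neutral by
Proposition~\ref{pro-comparison}(b). So its class is the identity of $f$,
by Lemma~\ref{lem-neutral}. The case $f=\id_\cb$ gives the uniqueness.

(c) If $f$ is unital, the argument of (b) shows that $\uni^\ca f$
represents the identity of $f$ too. For the converse take $0$-th
components.
\end{proof}

We can now prove \cite[Theorem~8.8]{Lyu} in full.

\begin{theorem}\label{thm-main}
Let $\phi:\cc\to\cb$ be a homotopy fully faithful \ainf functor from an
arbitrary \ainf category to a unital one. Let $h:\Ob\cb\to\Ob\cc$ be a
map. For each object $U$ of $\cb$ let cycles $r_0:U\to Uh\phi$ and
$p_0:Uh\phi\to U$ be given, such that $r_0\cdot p_0\equiv\uni_0^\cb$ and
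$p_0\cdot r_0\equiv\uni_0^\cb$. Then the following hold.
\begin{enumerate}
\item There are an \ainf functor $\psi:\cb\to\cc$ with $\Ob\psi=h$ and
natural transformations $r:\id_\cb\to\psi\phi$, $p:\psi\phi\to\id_\cb$
with the given $0$-th components, such that $r\cdot p\equiv\uni^\cb$ and
$p\cdot r\equiv\psi\phi\uni^\cb$.
\item There are natural transformations $t:\id_\cc\to\phi\psi$ and
$q:\phi\psi\to\id_\cc$ with $t\phi\equiv\phi r$ and $q\phi\equiv\phi p$.
They are unique up to equivalence.
\item The \ainf category $\cc$ is unital, $\uni^\cc=t\cdot q$ is its unit
transformation, and $q\cdot t\equiv\phi\psi\uni^\cc$.
\item The \ainf functors $\phi$ and $\psi$ are unital.
\end{enumerate}
Thus $\phi$ and $\psi$ are unital \ainf equivalences, quasi-inverse to
each other.
\end{theorem}

\begin{proof}
1. The cycles $r_0$ are neutral by Lemma~\ref{lem-neutral}, so
Proposition~\ref{pro-existence} gives $\psi$ and $r$. By
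Proposition~\ref{pro-comparison}(b), $r$ is a neutral cycle of the unital
\ainf category $A_\infty(\cb,\cb)$. Hence it has an inverse $p$. The
$0$-th component of $p$ is inverse to $r_0$ in $H^0(\cb)$, so it is
cohomologous to the given $p_0$. Changing $p$ within its class, we make
the two equal.

2. This is Proposition~\ref{pro-comparison}(a). The same statement allows
us to cancel $\phi$ on the right in the equivalences below.

3. Put $\uni^\cc=t\cdot q$. Proposition~\ref{pro-whisker}(a) gives
\begin{equation}\label{eq-phi-unital}
\uni^\cc\phi\equiv\phi r\cdot\phi p\equiv\phi\uni^\cb,
\end{equation}
and then
\[ (\uni^\cc\cdot\uni^\cc)\phi\equiv\phi\uni^\cb\cdot\phi\uni^\cb
   \equiv\uni^\cc\phi,\qquad
   (q\cdot t)\phi\equiv\phi p\cdot\phi r\equiv\phi\psi\phi\uni^\cb
   \equiv\phi\psi\uni^\cc\phi. \]
Cancelling $\phi$, we obtain $\uni^\cc\cdot\uni^\cc\equiv\uni^\cc$ and
$q\cdot t\equiv\phi\psi\uni^\cc$. The $0$-th component of
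\eqref{eq-phi-unital} reads $\uni_0^\cc\phi_1\equiv\uni_0^\cb$. So by
\eqref{eq-LR} and Lemma~\ref{lem-neutral}
\[ R_{\uni_0^\cc}\phi_1\sim\phi_1R_{\uni_0^\cb}\sim\phi_1,\qquad
   L_{\uni_0^\cc}\phi_1\sim\phi_1L_{\uni_0^\cb}\sim\phi_1. \]
As $\phi_1$ is homotopy invertible, $R_{\uni_0^\cc}\sim1$ and
$L_{\uni_0^\cc}\sim1$. Hence the $\uni_0^\cc$ are unit elements, and
$\uni^\cc$ is a unit transformation.

4. The functor $\phi$ is unital by \eqref{eq-phi-unital}.
Proposition~\ref{pro-whisker}(b), applied to $\uni^\cb$ and $r$, gives
$r\equiv\uni^\cb\cdot r\equiv r\cdot(\uni^\cb\psi\phi)$. Since $r$ is
invertible, $\uni^\cb\psi\phi$ represents the identity of $\psi\phi$, that
is,
\[ \uni^\cb\psi\phi\equiv\psi\phi\uni^\cb\equiv\psi\uni^\cc\phi. \]
Cancelling $\phi$, we get $\uni^\cb\psi\equiv\psi\uni^\cc$, so $\psi$ is
unital.
\end{proof}

The 2-category in which this equivalence takes place has been constructed
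along the way.

\begin{corollary}[to Propositions \ref{pro-whisker} and \ref{pro-unit}]
\label{cor-2-category}
Unital \ainf categories, unital \ainf functors and classes of natural
transformations form a $2$-category $A_\infty^u$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pro-unit}(b) each $H^0(A_\infty(\ca,\cb))$ is a
category with identities $f\uni^\cb$. Unital functors are closed under
composition. Their actions $r\mapsto erl$ on transformations are
compositions of maps, hence associative and unital. These actions preserve
the vertical composition by Proposition~\ref{pro-whisker}(a), and the
identities by Proposition~\ref{pro-unit}(c). The interchange law is
Proposition~\ref{pro-whisker}(b).
\end{proof}

\appendix
\section{Contractibility}\label{app}
\begin{lemma}\label{lem-cone}
A chain map $u$ is homotopy invertible if and only if $\Cone(u)$ is
contractible.
\end{lemma}

\begin{proof}
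The cohomology of $\Hom_\kk(N,A)$ consists of homotopy classes of chain
maps from the shifts of $N$ to $A$. So $u$ is homotopy invertible if and
only if $\Hom_\kk(N,u)$ is a quasi-isomorphism for every complex $N$. By
the long exact sequence of a cone, this means that $\Hom_\kk(N,\Cone(u))$
is acyclic for every $N$. The last condition holds if $\Cone(u)$ is
contractible, and for $N=\Cone(u)$ it implies contractibility.
\end{proof}

\begin{lemma}\label{lem-triangular}
Let $V=\prod_{n\ge0}V_n$ and $V'=\prod_{n\ge0}V'_n$ be complexes, and let
$u:V\to V'$ be a chain map. Assume that the differentials and $u$ preserve
the filtrations $F^n=\prod_{m\ge n}$, and that the induced chain maps
$u_n:V_n\to V'_n$ of the quotients $F^n/F^{n+1}$ are homotopy invertible.
Then $u$ is homotopy invertible.
\end{lemma}

\begin{proof}
The complex $\Cone(u)$ is a product filtered in the same way, and its
quotients $\Cone(u_n)$ are contractible. Let $\eta$ be the product of
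their contractions, and let $d$ be the differential of $\Cone(u)$. Then
$d\eta+\eta d=1-N$, where $N$ maps $F^n$ into $F^{n+1}$. This
null-homotopic chain map has the inverse $\sum_{i\ge0}N^i$. Hence the
identity of $\Cone(u)$ is null-homotopic, and Lemma~\ref{lem-cone}
applies.
\end{proof}

\end{document}
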